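# Line shape and visibility threshold of the Wannier–Stark ladder in a chain with scale-free disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the bulk optical absorption of a tight-binding chain with a linear bias $U$ and site disorder of magnitude $\sigma$ and spectral density $S(k)\sim1/k^\alpha$. For $\alpha\ge1$ the line shape is found exactly at all $\sigma$ and $U$. For $0\le\alpha<1$ we prove that it becomes a Jacobi theta function at weak bias, and we compute its width. The Wannier–Stark ladder fades at $\sigma\sim[U/\ln(1/U)]^{1/2}$ for $\alpha=0$, at $\sigma\sim U^{(1+\alpha)/2}$ for $0<\alpha\le1$, and at $\sigma\sim U$ for $\alpha\ge1$. These laws replace the criterion $\sigma<\sqrt U$ of Díaz *et al.* Doublets appear for exponents arbitrarily close to $\alpha=1$, so they do not signal the delocalization transition at $\alpha=2$.

## I. Introduction

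Chains whose site energies have a spectral density $1/k^\alpha$ have attracted attention since de Moura and Lyra reported extended states in them for $\alpha>2$ [1]. Later work showed that a normalized potential of this kind becomes locally flat in a long chain once $\alpha\ge1$ [2,3]. Khan *et al.* found that the unbiased spectral function then reproduces the distribution of site energies [4].

A linear bias turns the band of a clean chain into the equidistant levels known as the Wannier–Stark ladder (WSL) [5,6]. The WSL is seen in the optical spectra of superlattices [7]. Its fate under uncorrelated disorder has been examined numerically [8,9], as have Bloch oscillations in scale-free potentials [10].

Díaz, Domínguez-Adame, Kosevich and Malyshev simulated the absorption of biased chains with scale-free disorder and found a WSL in it [11]. From an exchange-narrowing estimate they proposed that the ladder is resolved when $\sigma<\sqrt U$, for uncorrelated disorder and for $\alpha<1$ alike. They also concluded that correlations favor the ladder, and they linked a comb of doublets to the extended states at $\alpha>2$. The same criterion was used in a study of exciton relaxation [12]. We know of no derivation of the line shape.

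Here we derive it for every $\alpha\ge0$, taking the length of the chain to infinity first. The disorder scale on which the ladder fades turns out to be

$$
\sigma_*\sim\begin{cases}[U/\ln(1/U)]^{1/2},&\alpha=0,\\ U^{(1+\alpha)/2},&0<\alpha\le1,\\ U,&\alpha\ge1.\end{cases}\tag{1}
$$

At weak bias, therefore, $\sigma_*\ll\sqrt U$ for every exponent, and correlations lower the threshold. We also identify what does change at $\alpha=2$: the faint modulation left far above the threshold stops being exponentially small in $1/U$.

Several ingredients come from earlier work. The case $\alpha\ge1$ rests on the local flatness noted in Refs. [2–4]. For $\alpha<1$ we use Prüfer variables relative to a reference equation [13], which have been applied to a random Stark problem in Ref. [14]. Their diffusion limit without bias was studied in Ref. [15]. It is also known that long-range correlations give a wave a random phase before backscattering sets in [16]. The additional work here is to control the turning points, which fix the oscillator strengths, and to pass from single states to the averaged absorption.

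Section II defines the model, and Sec. III constructs the bulk spectrum. Section IV treats $\alpha\ge1$. The main result, for $\alpha<1$, is stated and proved in Sec. V. Section VI collects the conclusions and their limits.

## II. Model

We take an open chain with sites $-N/2\le n<N/2$, $N$ even, and Hamiltonian

$$
H=\sum_n(Un+\varepsilon_n)|n\rangle\langle n|-\sum_n\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big).\tag{2}
$$

This is the model of Ref. [11] with the sites numbered in reverse. The disorder is

$$
\varepsilon_n=\sigma C_\alpha\sum_{k=1}^{N/2}k^{-\alpha/2}\cos\Big(\frac{2\pi kn}{N}+\phi_k\Big),\qquad C_\alpha=\sqrt2\Big(\sum_{k=1}^{N/2}k^{-\alpha}\Big)^{-1/2},\tag{3}
$$

with independent uniform phases $\phi_k$. Angular brackets denote the disorder average. Positive constants $c,C$ may change from line to line.

A finite combination $\sum_nt_n\varepsilon_n$ has characteristic function $\prod_kJ_0\big(\sigma C_\alpha k^{-\alpha/2}|\hat t(2\pi k/N)|\big)$, where $\hat t(q)=\sum_nt_ne^{iqn}$. For $\alpha\le1$ we have $C_\alpha\to0$, so only the quadratic terms of the factors survive as $N\to\infty$. For $\alpha\ge1$ the weight concentrates at $k/N\to0$. On any fixed set of sites the potential thus has the following limit in law.

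- For $\alpha>1$, all $\varepsilon_n$ equal one variable $X=\sigma\sqrt{2/\zeta(\alpha)}\sum_{k\ge1}k^{-\alpha/2}\cos\phi_k$.
- For $\alpha=1$, all $\varepsilon_n$ equal one centered Gaussian variable $X$ of variance $\sigma^2$.
- For $\alpha<1$, the limit is a stationary Gaussian sequence with spectral density $S(q)=\sigma^2(1-\alpha)(\pi/|q|)^\alpha$, $|q|\le\pi$.

In the last case write $\langle\varepsilon_n\varepsilon_0\rangle=\sigma^2\Gamma_n$. For $\alpha=0$, $\Gamma_n=\delta_{n0}$. For $0<\alpha<1$ and $n\ge1$, an integration by parts gives

$$
0<\Gamma_n=\alpha(1-\alpha)(\pi n)^{\alpha-1}\int_0^{\pi n}\frac{\sin y}{y^{1+\alpha}}\,dy\simeq c_\alpha n^{\alpha-1},\qquad c_\alpha=\pi^{\alpha-1}\Gamma(2-\alpha)\sin\frac{\pi\alpha}2,\tag{4}
$$

where $\simeq$ refers to $n\to\infty$.

## III. Absorption spectrum

Let $E_\nu,\psi_{\nu n}$ be the eigenvalues and real normalized eigenvectors of $H$. The absorption is

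$$
A(E)=\frac1N\Big\langle\sum_\nu F_\nu\,\delta(E-E_\nu)\Big\rangle,\qquad F_\nu=\Big(\sum_n\psi_{\nu n}\Big)^2.
$$

We use the energy variable $y=E/U$ and the measure $\mu=\sum_\nu F_\nu\delta_{E_\nu/U}$, so that $\langle\mu\rangle(dy)=UNA(Uy)\,dy$.

Let $T=2\pi/U$ be the Bloch period. On the infinite chain with the limiting potential, put $u(t)=\sum_n\langle n|e^{-iHt}|0\rangle$. This amplitude is defined by its expansion in the hopping. The term of order $r$ is a sum over walks of $r$ steps. It is continuous in $\varepsilon_{-r},\dots,\varepsilon_r$ and bounded by $(2|t|)^r/r!$.

**Proposition 1.** *Fix $\alpha,\sigma,U$. As $N\to\infty$, $\langle\mu\rangle$ converges, against continuous test functions that are $O(y^{-2})$, to a positive measure $P$ of period one. Its Fourier series is*

$$
P(y)=\sum_ma_me^{2\pi imy},\qquad a_m=\langle u(mT)\rangle,\qquad a_0=1.\tag{5}
$$

*The limit is the same if the finite chain carries the limiting potential.*

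*Proof.* On the finite chain let $u_j(t)=\sum_n\langle n|e^{-i(H-Uj)t}|j\rangle$. The hopping expansion and stationarity give $\langle u_j(t)\rangle\to\langle u(t)\rangle$ for fixed $j$.

A time derivative of order $p\le2$ replaces $|j\rangle$ by $(-i)^p(H-Uj)^p|j\rangle$. This vector has at most five entries, each with bounded mean modulus. Hence $\langle|u_j^{(p)}(t)|\rangle\le Ce^{2|t|}$, uniformly in $j$ and $N$.

For $f(E)=\int\gamma(t)e^{-iEt}dt$ with $\gamma\in C_c^\infty$, and any integer $l$,

$$
\Big\langle\sum_\nu F_\nu f(E_\nu-Ul)\Big\rangle=\sum_j\int\gamma(t)e^{-iU(j-l)t}\langle u_j(t)\rangle\,dt .
$$

Two integrations by parts bound the terms by $C/[1+(j-l)^2]$. Choosing $f\ge0$ and positive on $[0,U]$, we see that $\langle\mu\rangle[l,l+1]$ is bounded uniformly in $l$ and $N$.

By dominated convergence and Poisson summation, the right side tends to $T\sum_m\gamma(mT)\langle u(mT)\rangle$. Such functions $f$ are dense in Schwartz space, so they identify every limit point as (5). The uniform mass bound extends the convergence to the stated test functions. ∎

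A perfect comb has all $a_m=1$, and a structureless spectrum has $P=1$. The next bound holds for arbitrarily strong disorder.

**Proposition 2.** *For $0\le\alpha<1$, $U\le1$ and $m\ge1$,*

$$
|a_m|\le\exp\big[-c\,\sigma^2(m/U)^{1+\alpha}\big]+2e^{-m/U},\tag{6}
$$

*where $c$ depends only on $\alpha$.*

*Proof.* Since $H$ is symmetric, $u(t)$ is the value at site $0$ of the wave function $\Psi_n(t)$ that starts from $\Psi_n(0)\equiv1$. The sequence $e^{iUnt}\Psi_n(t)$ is stationary in $n$, so all bonds carry the same mean current. The continuity equation then gives $\langle|u(t)|^2\rangle=1$.

Put $t=mT$ and $R=\lceil7t\rceil$. Let $\tilde u$ contain the walks of at most $R$ steps. Then $|u-\tilde u|\le e^{2et-R}\le e^{-t}$.

Let $b_n$ equal $1$ for $|n|\le R$ and fall linearly to $0$ at $|n|=2R$. Since $\sum b_n^2\le CR$ and $\sum(b_{n+1}-b_n)^2\le C/R$, Hölder's inequality gives

$$
B:=\int_{-\pi}^{\pi}\frac{|\hat b(q)|^2}{S(q)}\frac{dq}{2\pi}\le C\sigma^{-2}R^{1-\alpha}.
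$$

Gaussian orthogonal projection yields $\varepsilon=Wb+\varepsilon'$, where $W$ is centered Gaussian with variance $1/B$ and is independent of $\varepsilon'$. Every walk in $\tilde u$ stays where $b=1$, so $\tilde u(\varepsilon)=e^{-iWt}\tilde u(\varepsilon')$. Averaging over $W$ gives

$$
|\langle\tilde u\rangle|\le e^{-t^2/2B}\langle|\tilde u|\rangle\le e^{-t^2/2B}(1+e^{-t}),
$$

and (6) follows. ∎

We shall repeatedly meet the periodized Gaussian, or theta function,

$$
G_v(y)=\sum_me^{-2\pi^2m^2v}e^{2\pi imy}=\prod_{l\ge1}(1-Q^{2l})\big(1+2Q^{2l-1}\cos2\pi y+Q^{4l-2}\big),
$$

where $Q=e^{-2\pi^2v}$. For $v>0$, Jacobi's product shows that it has a positive derivative with respect to $\cos2\pi y$. It therefore has one maximum and one minimum per period, both nondegenerate.

## IV. Strongly correlated disorder

**Theorem 1.** *Let $\sigma,U>0$.*

*(a) For $\alpha=1$, $P=G_v$ with $v=\sigma^2/U^2$. For $\alpha>1$,*

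$$
a_m=\prod_{k\ge1}J_0\big(mz\,k^{-\alpha/2}\big),\qquad z=\frac{2\pi\sigma}U\sqrt{\frac2{\zeta(\alpha)}}.\tag{7}
$$

*(b) For $\alpha=1$ there are no doublets. For every $\alpha>1$ other than $2$, there is an open interval of $\sigma/U$ in which $P$ has at least two maxima per period. For $\alpha=2$, $P\equiv1$ whenever $J_0(z)=0$.*

*(c) Fix $\alpha\ge0$ and $\sigma$. Then $\sup|P-1|=O(e^{-c/U})$ as $U\to0$, for some $c>0$, if and only if $\alpha\le2$.*

*Proof.* (a) The limiting Hamiltonian is $H_0+X$, where the clean operator $H_0$ has spectrum $U\mathbb Z$. Thus $u(mT)=e^{-imTX}$, and we average over $X$.

Since $|J_0|\le\frac12$ on $[2,\infty)$, Eq. (7) gives

$$
|a_m|\le2^{-\lfloor(|m|z/2)^{2/\alpha}\rfloor}.\tag{8}
$$

So $P$ is smooth, depends continuously on $z>0$ in the uniform norm, and flattens as $z\to\infty$.

(b) The case $\alpha=1$ follows from the properties of $G_v$. For $\alpha>1$, the product (7) vanishes only if one of its factors does. The first zeros of $J_0$ are $j_1\approx2.405$, $j_2\approx5.520$ and $j_3\approx8.654$. Take $z=j_1$, so that $a_1=0$.

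Because $2j_1<j_2$, $a_2$ vanishes only if $k^{\alpha/2}=2$ for some integer $k$. For $\alpha>1$ this means $\alpha=2$ or $\alpha=2\ln2/\ln3$. In the latter case $a_3\ne0$. Indeed, $3j_1<j_3$, and the two remaining possibilities, $k^{\alpha/2}=3$ and $k^{\alpha/2}=3j_1/j_2$, would require $5<k<6$ and $1<k<2$ respectively.

Thus $P$ is even and nonconstant for $\alpha\neq2$. If it were monotone on $[0,\frac12]$, integration by parts would give $a_1\ne0$. It is therefore not monotone there, and by evenness it has at least two maxima per period. This persists for nearby $z$.

For $\alpha=2$ and $m\ne0$, the factor $k=|m|$ in (7) is $J_0(z)$.

(c) For $\alpha\le2$, sum (6), the Gaussian coefficients, or (8) over $m$. For $\alpha>2$ the variable $X$ is bounded, and $a_1$ is its characteristic function at $2\pi/U$. Exponential decay would give $X$ a real-analytic density of compact support, which is impossible. Finally, $\sup|P-1|\ge|a_1|$. ∎

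Part (c) is a precise form of the observation in Ref. [11] that strong correlations help the ladder survive. Its cause is the boundedness of the potential for $\alpha>2$.

## V. Weakly correlated disorder

### A. Qualitative picture

Put $x=2/U$. The clean eigenstates are the translates of $J_n(x)$, and the first-order level shift is $\sum_n\varepsilon_nJ_n(x)^2$.

Exchange narrowing treats this shift as a mean of about $x$ independent terms with equal weights. That overlooks two effects. For $\alpha>0$, correlations raise the variance to order $\sigma^2x^{\alpha-1}$. For $\alpha=0$, the state accumulates at its turning points, and $\sum_nJ_n(x)^4\simeq\ln x/(\pi^2x)$ [17].

This is only a guide. At the threshold, neighboring levels are coupled as strongly as they are spaced, so perturbation theory has no small parameter. For $\alpha=0$ the oscillator strengths even fluctuate by factors of order one. The first-order variance nevertheless turns out to give the exact limiting line shape. Define

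$$
v=\frac{\sigma^2\ln(1/U)}{2\pi^2U}\quad(\alpha=0),\qquad v=\frac{\kappa_\alpha\sigma^2}{U^{1+\alpha}}\quad(0<\alpha<1),
$$

$$
\kappa_\alpha=\frac{(4\pi)^{\alpha-1}}{\pi}\,\Gamma(2-\alpha)\sin\frac{\pi\alpha}2\,\left[\frac{\Gamma(\alpha/2)}{\Gamma\big((1+\alpha)/2\big)}\right]^2.\tag{9}
$$

Note that $\kappa_\alpha\to1$ as $\alpha\to1$, which matches Theorem 1.

**Theorem 2.** *Let $0\le\alpha<1$ and $U\to0$.*

*(a) If $v\to v_*\in[0,\infty)$, then $a_m\to e^{-2\pi^2m^2v_*}$ for every $m$.*

*(b) If $\alpha>0$, then $a_m-e^{-2\pi^2m^2v}\to0$ uniformly in $\sigma>0$. For each $v_0>0$, $P-G_v$ and each of its derivatives tend to zero, uniformly in $y$ and in $v\ge v_0$.*

We prove this by constructing approximate eigenstates and showing that they exhaust the sum rule $a_0=1$.

Until Sec. V G we assume $v\to v_*<\infty$, which implies $\sigma^2x\to0$, and we use the limiting Gaussian potential. Two auxiliary parameters appear, a small $\delta$ and a large $L$. Limits are taken in the order $U\to0$ first, then $\delta\to0$ and $L\to\infty$. The symbol $o(1)$ denotes a quantity that vanishes in probability in this limit.

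### B. Solutions at zero energy

Let $h_n=J_n+iY_n=|h_n|e^{i\theta_n}$, with all Bessel functions evaluated at $x$. The standard identities are

$$
h_{n+1}+h_{n-1}=Un\,h_n,\quad h_{-n}=(-1)^nh_n,\quad \operatorname{Im}(\bar h_nh_{n-1})=\frac U\pi,\quad \sum_nJ_n=\sum_nJ_n^2=1.
$$

We use the following consequences of the Liouville–Green and uniform Airy approximations [18]. For $|n|\le x-x^{1/3}$, write $n=x\cos q_n$ with $0<q_n<\pi$. Then, uniformly,

$$
h_n=\Big(\frac U{\pi\sin q_n}\Big)^{1/2}e^{i(x\sin q_n-nq_n-\pi/4)}\Big[1+O\Big(\frac1{x\sin^3q_n}\Big)\Big].\tag{10}
$$

The explicit phase has derivative $-q_n$ with respect to $n$. For $|n-x|\le x^{1/3}$ one has $|h_n|\le Cx^{-1/3}$. For $n>x$,

$$
Y_n<0<J_n\le Cx^{-1/3}e^{-c(n-x)^{3/2}/n^{1/2}},\tag{11}
$$

and $J_n|h_n|\le Cx^{-2/3}$ if also $n\le2x$.

Set $n_1=\lfloor x+x^{1/3}(\ln x)^{3/4}\rfloor$. By (11), $\sum_{n\ge n_1}J_n$ is smaller than any power of $U$.

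For $0\le n\le n_1$ define an envelope by $M_n=|h_n|$ when $n\le x$ and $M_n=J_n$ when $n>x$. Put $g_n=(\pi/U)M_n|h_n|$ and $g_{-n}=g_n$. The estimates above give

$$
g_n\le Cx^{1/3},\qquad\text{and}\qquad g_n\le C\Big(\frac x{x-n}\Big)^{1/2},\quad M_n\le C[x(x-n)]^{-1/4}\quad(0\le n<x).\tag{12}
$$

We call the sites $|n|\le x\cos\delta$ the *interior*. There $g_n\simeq1/\sin q_n$.

Any real solution of $H\psi=0$ can be written as $\psi_n=\operatorname{Re}(Z_nh_n)$, $\psi_{n+1}=\operatorname{Re}(Z_nh_{n+1})$. Substitution gives

$$
Z_{n-1}=Z_n-\frac{i\pi}U\,\varepsilon_n\bar h_n\psi_n.\tag{13}
$$

For $|n|\le x$ this reads

$$
Z_{n-1}=Z_n-\frac i2\varepsilon_ng_n\big(Z_n+e^{-2i\theta_n}\bar Z_n\big).\tag{14}
$$

The inverse step has the same form with the opposite sign, because $\psi_n=\operatorname{Re}(Z_{n-1}h_n)$ as well.

Let $\psi^+$ be the solution with $Z_{n_1}=1$, and call its value $Z_0=Z^+$. Summing (13) gives

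$$
\psi^+_n=J_n+\sum_{n<m\le n_1}K_{nm}\varepsilon_m\psi^+_m,\qquad K_{nm}=\frac\pi U\operatorname{Im}(\bar h_mh_n).\tag{15}
$$

The kernel satisfies $|K_{nm}|M_m\le M_ng_m$. This is immediate for $n\le x$. For $n>x$ the ratio $|Y_n|/J_n$ increases with $n$, so $0<K_{nm}\le(\pi/U)|Y_m|J_n$.

For nonnegative weights $w$ let $[w]_I^2=\big\langle(\sum_{n\in I}w_n\varepsilon_n)^2\big\rangle$, with $I=[0,n_1]$ if omitted. All covariances are nonnegative, so this quantity increases with $w$. We need three estimates.

First, the zone $\mathcal A=[x-2Lx^{1/3},n_1]$ has $O(x^{1/3}(\ln x)^{3/4})$ sites. By (4) and (12),

$$
[g]_{\mathcal A}^2\le C\sigma^2x^{1+\alpha/3}(\ln x)^{3(1+\alpha)/4}\to0.\tag{16}
$$

Second, for $\alpha>0$ the remaining sum is bounded by $C\sigma^2x^{1+\alpha}\iint|t-t'|^{\alpha-1}[(1-t)(1-t')]^{-1/2}dt\,dt'$, with $t=n/x$. Hence

$$
[g]=O(1),\qquad\limsup_{U\to0}\,[g]_{(x\cos\delta,\,n_1]}\le C\delta^\alpha.\tag{17}
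$$

Third, for $\alpha=0$, Eq. (10) gives $\sum_{0\le n\le x-x^{1/3}}g_n^2=\frac13x\ln x+O(x)$. Hence

$$
[g]^2\to s:=\tfrac43\pi^2v_*,\qquad[g]_{\rm interior}\to0.\tag{18}
$$

**Lemma 1.** *For deterministic complex $b_n$ supported in $[0,n_1]$, the root mean square of $\sum_nb_n\varepsilon_n\psi_n^+$ is at most $C\,[\,|b|M\,]$.*

*Proof.* Iterate (15). The term of degree $r$ in $\varepsilon$ is a sum over $m_1<\dots<m_r$. Its coefficients are bounded by $|b_{m_1}|M_{m_1}g_{m_2}\cdots g_{m_r}$.

All joint moments of the $\varepsilon_n$ are nonnegative. We may therefore replace the coefficients by these bounds, and then drop the ordering with a factor $1/(r-1)!$. By Wick's theorem, the mean square of the term is at most

$$
\frac{\big\langle(\sum|b|M\varepsilon)^2(\sum g\varepsilon)^{2r-2}\big\rangle}{(r-1)!^2}\le\frac{(2r-1)!!}{(r-1)!^2}\,[\,|b|M\,]^2[g]^{2r-2}.\tag{19}
$$

The square roots are summable in $r$, since $[g]=O(1)$. ∎

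Applying the lemma to (13) and (15) gives, for $\psi^+$,

$$
\langle|Z_n-Z_{n'}|^2\rangle^{1/2}\le C[g]_{(n,n']},\qquad\langle|\psi_n^+-J_n|^2\rangle^{1/2}\le CM_n[g]_{(n,n_1]}.\tag{20}
$$

For the opposite turning point, let $\tilde\psi^+$ be the same solution for the potential $-\varepsilon_{-n}$, which has the same law. Then $\psi_n^-=(-1)^n\tilde\psi^+_{-n}$ solves $H\psi^-=0$. Its value of $Z_0$ is $Z^-=\tilde Z_{-1}$. Both $Z^\pm$ are nonzero, because the solutions are.

Define $\xi\in[0,1)$ and $F$ by

$$
\xi=\frac{\arg Z^--\arg Z^+}\pi\pmod1,\qquad F=|Z^+|^{-2}.\tag{21}
$$

These will be the offset of the ladder and the oscillator strength of its levels.

### C. Propagation through the interior

Define $\Phi_0=0$ and $\Phi_n-\Phi_{n-1}=\frac12\varepsilon_ng_n$.

**Lemma 2.** *Fix $\delta$. For interior sites $n,n'$, the real-linear map $Z_n\mapsto Z_{n'}$ equals $e^{i(\Phi_{n'}-\Phi_n)}+R+R'$. Here $\langle\|R\|^2\rangle\to0$ uniformly in $n,n'$, and $\max_{n,n'}\|R'\|\to0$ in probability.*

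*Proof.* Expand the product of the steps (14), or of their inverses. The terms with no complex conjugation sum to $\prod(1\pm\frac i2\varepsilon_mg_m)$. This differs from the stated exponential by at most $\exp(\sum_{\rm interior}\varepsilon_m^2g_m^2)-1$. The exponent has mean $O(\sigma^2x)\to0$, which gives $R'$.

Let $R$ collect the other terms. At degree $r$ there are fewer than $2^r$ of them. Each is $2^{-r}$ times an ordered sum of the form

$$
\sum\prod_{l=1}^r\varepsilon_{m_l}g_{m_l}e^{2is_l\theta_{m_l}},\qquad s_l\in\{0,\pm1\}\text{ not all zero}.
$$

The bound (19) controls the series in $r$. For $\alpha=0$, it and (18) already give $R\to0$.

For $\alpha>0$ it remains to treat one ordered sum. It suffices to consider sequences along which $n/x$ and $n'/x$ converge. Use Wick's theorem and the variables $t_l=m_l/x$. The mean square becomes a finite sum of $2r$-fold integrals. Each integrand is a nonoscillating factor times a product of phases, one phase for each variable.

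By (4), the nonoscillating factor converges in $L^1$. It is dominated by a constant times a product of kernels $|t-t'|^{\alpha-1}$ in disjoint pairs of variables.

By (10), $\theta_{m+1}-\theta_m=-q_m+o(1)$. The average of $e^{2i\theta_m}$ over $\ell$ consecutive interior sites is therefore at most $1/(\ell\sin\delta)+o(1)$ in modulus. So this phase tends weakly to zero as a function of $t$. The whole product of phases then tends weakly to zero, as one sees by testing it on products of functions of one variable. Each integral vanishes in the limit. ∎

### D. Level shift and oscillator strength

**Lemma 3.** *The pair $(\xi\bmod1,F)$ converges in law to $(\xi_*\bmod1,F_*)$. Here $\xi_*$ is centered Gaussian with variance $v_*$, $F_*$ is independent of $\xi_*$, and $\langle F_*\rangle=1$. For $\alpha>0$, $F_*=1$. For $\alpha=0$, $\ln F_*$ is Gaussian with mean $-s/4$ and variance $s/2$.*

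*Proof for $\alpha>0$.* By (17), (20) and Lemma 2, $Z^\pm=\exp(-i\Phi_{\pm\lfloor x\cos\delta\rfloor})+o(1)$. Thus $F=1+o(1)$ and

$$
\xi=\frac1{2\pi}\sum_{\rm interior}\varepsilon_ng_n+o(1)\pmod1.
$$

The sum is Gaussian. By (4), its variance has the same limit as

$$
\frac{c_\alpha\sigma^2x^{1+\alpha}}{4\pi^2}\int_0^\pi\!\!\int_0^\pi|\cos q-\cos q'|^{\alpha-1}dq\,dq'.
$$

Write $|\cos q-\cos q'|=2\,|\sin\frac{q+q'}2|\,|\sin\frac{q-q'}2|$. When $q,q'$ are independent and uniform on the circle, so are $q\pm q'$. The double integral therefore equals $\pi2^{\alpha-1}\Gamma(\alpha/2)^2/\Gamma((1+\alpha)/2)^2$. This gives (9).

*Proof for $\alpha=0$.* By (16), (18) and (20), the steps outside $I=[x/\sqrt2,\,x-x^{1/3}]$ change $Z$ by $o(1)$.

Put $\chi_n=\arg(Z_nh_n)$, which depends only on the $\varepsilon_m$ with $m>n$. Equation (13) gives $Z_{n-1}/Z_n=1-i\varepsilon_ng_ne^{-i\chi_n}\cos\chi_n$. Since $\sigma\max g_n\to0$ and $\sigma^2\sum_Ig_n^2\to s$, we obtain

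$$
\ln\prod_{n\in I}\frac{Z_{n-1}}{Z_n}=-\sum_I\varepsilon_ng_n\big(\sin\chi_n\cos\chi_n+i\cos^2\chi_n\big)+\frac{\sigma^2}2\sum_Ig_n^2e^{-2i\chi_n}\cos^2\chi_n+o(1).\tag{22}
$$

Here we dropped the cubic terms and replaced $\varepsilon_n^2$ by $\sigma^2$. The latter error is a martingale of variance $O(\sigma^4\sum g_n^4)\to0$.

We claim that $\sigma^2\sum_Ig_n^2e^{2ip\chi_n}\to0$ in probability for $p=1,2$.

Consider first the deterministic sum with $\theta_n$ in place of $\chi_n$, over any subinterval of $I$. Replacing $h_n$ by the leading term of (10) costs

$$
O\Big(\sigma^2\sum_I x^{-1}\sin^{-5}q_n\Big)=O(\sigma^2x).
$$

The resulting phase has a monotone derivative $-2pq_n$, of modulus between $cx^{-1/3}$ and $\pi$. The Kusmin–Landau inequality [19] bounds an exponential sum with monotone phase derivative by $C/\lambda$, if that derivative stays at distance $\lambda$ from $2\pi\mathbb Z$. Here it gives $Cx^{1/3}$. Summation by parts with the monotone weights $\sin^{-2}q_n\le Cx^{2/3}$ again gives $O(\sigma^2x)\to0$.

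Now split $I$ into $B$ intervals, each with $\sigma^2\sum g_n^2\le s/B+o(1)$. If $n'$ is the upper end of one of them and $n$ lies in it, the martingale property gives

$$
\langle|Z_n/Z_{n'}-1|^2\rangle\le\prod(1+\sigma^2g_m^2)-1=O(1/B).
$$

Freezing $\arg Z_n$ on each interval therefore costs $O(B^{-1/2})$ in mean. Letting $U\to0$ and then $B\to\infty$ proves the claim.

Consequently, each trigonometric polynomial in the drift and in the conditional covariances of (22) may be replaced by its angular mean. The means of $\sin^2\chi\cos^2\chi$, $\cos^4\chi$, $\sin\chi\cos^3\chi$ and $\frac12e^{-2i\chi}\cos^2\chi$ are $\frac18,\frac38,0$ and $\frac18$.

The conditional covariances thus converge to constants, and the Lindeberg condition holds because $\sigma\max g_n\to0$. The martingale central limit theorem [20] applies. In the limit, $\ln|Z^+|$ and $\arg Z^+$ are independent Gaussians, with means $s/8$ and $0$ and variances $s/8$ and $3s/8$.

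The variable $Z^-$ has the same limit law and is independent of $Z^+$, since it involves only the sites $n\le0$. Hence $\xi_*$ has variance $3s/(4\pi^2)=v_*$. The law of $F_*$ is as stated, and $\langle F_*\rangle=e^{-s/4+s/4}=1$. ∎

### E. Approximate eigenstates

Fix an integer $j$ and put $y_j=\pi(\xi+j)/(\pi-2\delta)$. Let $\beta_n=q_n$ in the interior, $\beta_n=\delta$ to its right, and $\beta_n=\pi-\delta$ to its left.

Let $\psi[w]$ denote the solution of $H\psi=0$ with $Z_0=w$. It is real-linear in $w$. Define

$$
\Psi_n=\psi[w_n]_n,\qquad w_n=\frac{Z^+}{|Z^+|}\,e^{iy_j(\beta_n-\delta)},\qquad|n|\le n_1,
$$

and set $\Psi_n=0$ elsewhere. By (21), $\Psi=\psi^+/|Z^+|$ to the right of the interior, and $\Psi=\pm\psi^-/|Z^-|$ to its left. The factors $1/|Z^\pm|$ are bounded in probability, by the proof of Lemma 3.

**Lemma 4.** *We have $\|\Psi\|=1+o(1)$ and $\|(H/U-y_j)\Psi\|=o(1)$.*

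*Proof.* By (11), (12) and (20), the part of $\|\Psi\|^2$ outside the interior is $O(\delta)+o(1)$. There $H\Psi=0$, apart from negligible terms at the cutoff $\pm n_1$. This region therefore contributes $o(1)$ to both estimates.

In the interior $|h_n|^2=O(U)$. Lemma 2 shows that $\Psi_n$ equals $\operatorname{Re}(h_ne^{i\Phi_n}w_n)$ up to an error of $\ell^2$ norm $o(1)$.

The phase of $h_ne^{i\Phi_n}w_n$ has increments $-q_n+o(1)$, uniformly. Its squared cosine therefore averages to $\frac12$, as in the proof of Lemma 2. The interior contributes

$$
\tfrac12\sum|h_n|^2+o(1)=\frac{\pi-2\delta}\pi+o(1)
$$

to $\|\Psi\|^2$.

Since $H\psi[w_n]=0$, we have exactly

$$
(H\Psi)_n=-\psi[w_{n+1}-w_n]_{n+1}-\psi[w_{n-1}-w_n]_{n-1}.
$$

In the interior,

$$
w_{n\pm1}-w_n=\mp\frac{iUy_jw_n}{2\sin q_n}+O(U^2),\qquad h_{n\pm1}=h_ne^{\mp iq_n}[1+o(1)].
$$

Using Lemma 2 once more, we find $(H\Psi)_n=Uy_j\operatorname{Re}(h_ne^{i\Phi_n}w_n)$, up to an error of $\ell^2$ norm $U\cdot o(1)$. The at most four sites at the two ends of the interior contribute only $O(U^{3/2})$ in probability. ∎

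### F. Transition amplitude

The sum $\sum_n\Psi_n$ is not controlled by the $\ell^2$ norm uniformly in $U$, so it needs its own estimate.

**Lemma 5.** *We have $\sum_n\Psi_n=F^{1/2}+o(1)$.*

*Proof.* Put $D=Lx^{1/3}$. Take a cutoff $0\le\omega_n\le1$, smooth on the scale $D$, with $\omega_n=1$ for $n\ge x-D$ and $\omega_n=0$ for $n\le x-2D$.

Let $f_n=(1-\omega_n)/(Un-2)$, with $f_n=0$ for $n\ge x-D$. Let $\Delta$ be the second difference. Then

$$
|f_n|\le\frac{Cx}{x-n},\qquad|\Delta f_n|\le\frac{Cx}{(x-n)^3},
$$

and $1-\omega=H_0f+\Delta f$. Therefore

$$
\sum_n(1-\omega_n)\Psi_n=(f,H\Psi)-(f,\varepsilon\Psi)+(\Delta f,\Psi).\tag{23}
$$

The first term vanishes in the limit, because $\|f\|\le Cx^{5/6}$ and $\|H\Psi\|=O(U)$ in probability. We split the other two terms at $n=x\cos\delta$.

For $n\le x\cos\delta$, the norm of $\Delta f$ tends to zero, and $\langle\|\varepsilon f\|^2\rangle=O(\sigma^2x/\delta^2)\to0$. The Cauchy–Schwarz inequality disposes of this part.

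For $n>x\cos\delta$ we have $\Psi=F^{1/2}\psi^+$. By (12), $|f_n|M_n\le CL^{-3/4}[x/(x-n)]^{1/2}$. Lemma 1 and the calculations leading to (17) and (18) then bound this part of $(f,\varepsilon\psi^+)$ by $CL^{-3/4}$ in root mean square. This part of $(\Delta f,\psi^+)$ has mean modulus at most

$$
C\sum_{d\ge D-1}xd^{-3}(xd)^{-1/4}\le CL^{-9/4}.
$$

Thus (23) is $o(1)$.

The same identity for the clean solution $J_n$ contains only its last term. It gives $\sum\omega_nJ_n=1+o(1)$. Finally, by (16) and (20),

$$
\Big\langle\sum_{n\le n_1}\omega_n|\psi_n^+-J_n|\Big\rangle\le C[g]_{\mathcal A}\sum_{n\le n_1}\omega_nM_n\le CL^{3/4}[g]_{\mathcal A}\to0.
$$

Hence $\sum\omega_n\Psi_n=F^{1/2}+o(1)$. ∎

### G. Line shape

*Proof of Theorem 2.* Fix a continuous, compactly supported $\varphi\ge0$. By Proposition 1, we can choose $N=N(U)>2n_1+4$ so large that

$$
\int\varphi\,d\langle\mu\rangle-\int\varphi\,dP\to0,\qquad\int\frac{\langle\mu\rangle(dy)}{1+y^2}\le C.\tag{24}
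$$

The second bound is uniform in $U$, because $P$ has unit mass per period.

Let $I_j=(\xi+j-\eta,\,\xi+j+\eta)$ with $0<\eta<\frac12$. For small $\delta$, $y_j$ is within $\eta/2$ of its center. Expanding $\Psi$ in exact eigenstates and using the Cauchy–Schwarz inequality gives

$$
\Big|\sum_n\Psi_n\Big|\le\mu(I_j)^{1/2}\|\Psi\|+\Big[\int_{I_j^c}\frac{\mu(dy)}{(y-y_j)^2}\Big]^{1/2}\|(H/U-y_j)\Psi\|.
$$

The bracket is bounded in probability, by (24). Lemmas 4 and 5 therefore imply $\mu(I_j)\ge F-o(1)$. The two sides of this inequality do not depend on $\delta$ or $L$.

The intervals $I_j$ are disjoint, and only finitely many can meet the support of $\varphi$. Letting $\eta\to0$ gives

$$
\int\varphi\,d\mu\ge F\sum_j\varphi(\xi+j)-o(1).
$$

By Fatou's lemma, Lemma 3 and (24),

$$
\liminf_{U\to0}\int\varphi\,dP\ge\langle F_*\rangle\Big\langle\sum_j\varphi(\xi_*+j)\Big\rangle=\int\varphi\,dG_{v_*},
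$$

where $G_0$ means the perfect comb.

Every limit point of $P$ thus dominates $G_{v_*}$. Both measures have period one and unit mass per period, so they are equal. This proves (a).

For (b), take any sequence with $U\to0$. Along a subsequence, $v$ either converges or tends to infinity. In the first case (a) applies. In the second, (6) gives $a_m\to0$ for $m\ne0$. This proves uniformity in $\sigma$.

For $v\ge v_0$, Eq. (6) also gives $|a_m|\le Ce^{-c|m|}$ uniformly. The Fourier series can then be differentiated and passed to the limit term by term. ∎

## VI. Summary and concluding remarks

We have obtained the bulk absorption profile of the biased scale-free chain for every correlation exponent. It is given exactly by Theorem 1 for $\alpha\ge1$, and asymptotically at weak bias by Theorem 2 for $\alpha<1$. Together they give the thresholds (1).

The condition $\sigma<\sqrt U$ does not ensure a visible ladder. For $0<\alpha<1$, the choice $\sigma=U^{1/2+\alpha/4}$ satisfies it by a diverging margin, yet $P\to1$ uniformly. For uncorrelated disorder the harmonics on the threshold scale are

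$$
a_m\simeq U^{\,m^2\sigma^2/U}.
$$

Taking $\sigma^2=\lambda U/\ln(1/U)$ gives $a_1\to e^{-\lambda}$. This can be made arbitrarily small even though $\sigma/\sqrt U\to0$.

Doublets come from the non-Gaussian distribution of the local energy offset. They are absent at $\alpha=1$. By Theorem 2(b), they are also absent for $0<\alpha<1$ at sufficiently weak bias, when $v$ stays in a compact subinterval of $(0,\infty)$. They do occur for every $1<\alpha<2$, at suitable $\sigma/U$, so they cannot serve as evidence for the extended phase reported at $\alpha>2$.

The results have two limitations. First, for $\alpha=0$ we proved convergence of the harmonics when $\sigma^2\ln(1/U)/U$ stays bounded, and their vanishing when $\sigma^2\gg U$. We expect them to vanish throughout the intermediate window $U/\ln(1/U)\ll\sigma^2\lesssim U$, but have not proved this.

Second, the chain length is sent to infinity first. The biased simulations of Ref. [11] used $N=100$, with Bloch orbits covering a sizable part of the chain. Our formulas are not meant as quantitative fits to those curves.
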